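\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\dL}{\mathbf L}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\All}{\mathrm{All}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{mcor}{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
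\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{mdefn}{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Geometric fixed points for infinite sets of subgroups]
{Geometric fixed points of commutative ring spectra\\ for infinite sets of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell showed that for any finite set of closed subgroups of a compact Lie group $G$, commutative ring $G$-spectra have a model structure in which the point-set geometric fixed points for those subgroups are homotopically correct on cofibrant objects. We determine exactly which sets of subgroups have this property. The set of all closed subgroups has it only when $G$ is finite. Whenever such a model structure exists, we construct one in which geometric fixed points also preserve cofibrations, which was previously known for the circle group. As an application, we refine the multiplicative tom Dieck splitting to an equivalence of commutative ring spectra that is genuinely equivariant for the Weyl group.
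\end{abstract}

\maketitle

\section{Introduction}

The point-set theory of cyclotomic spectra rests on the geometric fixed point functor of Mandell and May~\cite{MM}. For a closed subgroup $H$ of a compact Lie group $G$, this is a lax symmetric monoidal functor $\Phi^H$ from $G$-spectra to spectra with an action of the Weyl group $WH$. It therefore carries commutative rings to commutative rings. It has the correct homotopy type on cofibrant spectra, but the spectrum underlying a cofibrant commutative ring is rarely cofibrant.

Blumberg and Mandell recently overcame this difficulty. Write $\dL\Phi^H$ for the left derived functor on underlying $G$-spectra. For every \emph{finite} set $\cH$ of closed subgroups, they construct a model structure on commutative ring $G$-spectra in which $\dL\Phi^HR\to\Phi^HR$ is a weak equivalence for all cofibrant $R$ and all $H\in\cH$~\cite[Theorem~E]{BM24}. They also treat all finite subgroups at once, if weak equivalences are tested only on finite subgroups~\cite[\S II.2]{BM24}. For the circle group $\bT$ with such weak equivalences, they further arrange that geometric fixed points preserve cofibrations~\cite[Theorem~C]{BM24}. Their work leaves two questions.
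\begin{enumerate}
\item Can a single model structure serve all closed subgroups? If not, which sets of subgroups can it serve?
\item For groups other than the circle, can geometric fixed points be made to preserve cofibrations of commutative rings?
\end{enumerate}

This paper answers both. The answer to the first involves the following group-theoretic condition. Throughout, $\cF$ is a family of closed subgroups of $G$ and $\cH\subset\cF$ is a subset closed under conjugation.

\begin{mdefn}
The set $\cH$ is \emph{separated at} a closed subgroup $M$ if there are finitely many closed subgroups $M_1,\dots,M_r$ of $M$ with the following property: whenever $H\in\cH$ and $L$ is an open subgroup of $H$ contained in $M$,
\[
L=H\cap mM_im^{-1}\qquad\text{for some $i$ and some $m\in M$.}
\]
It is \emph{$\cF$-separated} if it is separated at every $M\in\cF$.
\end{mdefn}

For the family $\All$ of all closed subgroups, it suffices to check $M=G$ (Lemma~\ref{lem:sep}). We prove the following theorem in Section~\ref{sec:obstruction}.

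\begin{main}\label{main:sharp}
For a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $\cH$ is $\cF$-separated.
\item Commutative ring $G$-spectra have a model structure with weak equivalences the $\cF$-equivalences, in which $\dL\Phi^HR\to\Phi^HR$ is a weak equivalence of $WH$-spectra for every cofibrant $R$ and every $H\in\cH$.
\item Commutative ring $G$-spectra have a model structure with weak equivalences the $\cF$-equivalences, in which every $\Phi^H$ with $H\in\cH$ sends weak equivalences between cofibrant objects to non-equivariant weak equivalences.
\item Every commutative ring $G$-spectrum is connected by a zigzag of $\cF$-equivalences of commutative rings to some $R$ such that $\dL\Phi^HR\to\Phi^HR$ is a non-equivariant weak equivalence for every $H\in\cH$.
\end{enumerate}
\end{main}

\begin{mcor}
The conditions of Theorem~\ref{main:sharp} hold for $\cH=\cF$ if and only if $\cF$ consists of finite groups. For the genuine weak equivalences $(\cF=\All)$:
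\begin{enumerate}
\item They hold for the set of all closed subgroups if and only if $G$ is finite.
\item For $G=\bT$, they hold if and only if $\cH$ contains only finitely many groups of composite order.
\item For every $G$, they hold for the set consisting of all connected subgroups, all subgroups of prime order, and any finitely many further conjugacy classes.
\end{enumerate}
\end{mcor}

The obstruction already appears for free commutative rings. An element of $\pi_0^GR$ is represented at a single finite dimensional representation $V$. Its norm from $L$ to $H$ is invariant under the Weyl group $W_HL$, and $\Phi^H$ records this invariance correctly only if $W_HL$ acts faithfully on $V^L$.

The next theorem answers the second question and supplies the implication from (i) to~(ii) above. For $H\in\cH$, let $\cF^H$ and $\cH^H$ be the sets of subgroups $M/H$ of $WH$ with $M\in\cF$ and $M\in\cH$, respectively. We prove it in Section~\ref{sec:model}.

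\begin{main}\label{main:model}
If $\cH$ is $\cF$-separated, then $G$-spectra have a cofibrantly generated, topological, symmetric monoidal model structure $\cM(\cF,\cH)$ whose weak equivalences are the $\cF$-equivalences. It has the following properties.
\begin{enumerate}
\item It creates a topological model structure on commutative ring $G$-spectra, and the unit $\bS\to R$ of a cofibrant commutative ring is a cofibration in $\cM(\cF,\cH)$.
\item Let $H\in\cH$ and let $X$ be cofibrant, or cofibrant under $\bS$. Then $\dL\Phi^HX\to\Phi^HX$ is a weak equivalence of $WH$-spectra, and $\Phi^HX\sma\Phi^HY\to\Phi^H(X\sma Y)$ is an isomorphism for every $Y$.
\item For $H\in\cH$, the set $\cH^H$ is $\cF^H$-separated. The functor
\[
\Phi^H\colon\cM(\cF,\cH)\to\cM(\cF^H,\cH^H)
\]
preserves cofibrations, acyclic cofibrations, pushouts along cofibrations, and transfinite composites of cofibrations. So does the induced functor on commutative rings.
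\end{enumerate}
\end{main}

In particular, take $\cF=\cH$ to be the family of finite subgroups. Then every compact Lie group gets a model structure, defined without choices, and all the functors $\Phi^H$ for finite $H$ preserve cofibrations between these. For $G=\bT$ this gives properties (i)--(iv) of~\cite[Theorem~C]{BM24}, as does the family of finite $p$-subgroups. We do not consider the comparison with non-equivariant model structures in that theorem.

Theorem~\ref{main:model} also leads to a stronger multiplicative tom Dieck splitting. Let $\CAlg^G$ be the $\infty$-category of $E_\infty$ algebras in genuine $G$-spectra (without norms), and let $\Com^G$ be the $\infty$-category of strictly commutative ring $G$-spectra. Let $j_*\colon\CAlg^G\to\Com^G$ be the left adjoint of the forgetful functor. For an open subgroup $L$ of $H$, put
\[
\Lambda_L=(N_GH\cap N_GL)/L .
\]
This group maps to $WH$ with finite kernel $W_HL$. Let $E_L$ be the universal $\Lambda_L$-space for the family of subgroups that meet this kernel trivially. Write $WH\otimes_{\Lambda_L}(-)$ for the left adjoint of restriction of commutative rings along $\Lambda_L\to WH$. All functors in the next statement are derived. The proof is in Section~\ref{sec:tds}.

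\begin{main}\label{main:tds}
Let $H$ be any closed subgroup of a compact Lie group $G$. For $R\in\CAlg^G$ there is a natural equivalence of genuine commutative ring $WH$-spectra
\[
\bigwedge_{(L)}WH\otimes_{\Lambda_L}\bigl((j_*\Phi^LR)\otimes E_L\bigr)\xrightarrow{\ \simeq\ }\Phi^H(j_*R),
\]
where $L$ runs over the $N_GH$-conjugacy classes of open subgroups of $H$. In particular, for the derived inflation $\epsilon^*R$ of a non-equivariant commutative ring,
\[
\Phi^H(\epsilon^*R)\simeq\epsilon^*R\otimes\coprod_{(L)}WH\times_{\Lambda_L}E_L .
\]
\end{main}

When $H=G$ is finite, the second formula is~\cite[Theorem~A]{BM24}. When $H=G$, the first is the later generalization~\cite[Theorem~1.4]{BM25}. Those results describe a non-equivariant ring, and what is new here is the genuine action of the Weyl group. We do not treat the $N_\infty$ variants of~\cite{BM25}.

Several of our tools come from earlier work. The cells we use are flat cells in the sense of Brun, Dundas, and Stolz~\cite{BDS}, and are close to the generalized orbit desuspension spectra of~\cite{BM24}. Lemma~\ref{lem:fix} and Theorems~\ref{thm:cell} and~\ref{thm:free} are versions of results in~\cite[Chapters~V--VI]{BM24} and~\cite[Appendix~A]{BM15}, reproved in the form we need. The model structure on spectra follows the pattern of~\cite[\S II.1]{BM24}, and its lift to rings uses Kro's monoidal fibrant replacement~\cite{Kro07} (see also~\cite{WY}). The proof of Theorem~\ref{main:tds} uses the diagonal of~\cite{HHR,BDS} and the reduction to free algebras of~\cite{BM25}. The new ingredients are the obstruction, and a condition on isotropy groups (Definition~\ref{defn:faithful}) that is preserved by smash products, symmetric powers, and geometric fixed points.

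\subsection*{Technical conventions}
Spaces are compactly generated weak Hausdorff. A $G$-spectrum is an orthogonal spectrum with a continuous $G$-action, and weak equivalences refer to a complete universe. Subgroups are closed. Representations are orthogonal and finite dimensional, and $V_H$ is the orthogonal complement of $V^H$ in $V$.

We write $\cI(V,W)$ for the space of linear isometric embeddings, $\cJ(V,W)$ for the Thom space of its orthogonal complement bundle, and $F_VA=\cJ(V,-)\sma A$. We write $X^{(q)}$ for the smash power, $X^{(S)}$ for the smash power indexed on a finite set $S$ with a group action, and $\bP X=\bigvee_qX^{(q)}/\Sigma_q$. We use the following standard facts.
\begin{itemize}
\item A map is an $\cF$-equivalence if and only if it induces isomorphisms on the groups $\pi_*^{\Phi M}X=\colim_V[S^{*+V^M},X(V)^M]$ for all $M\in\cF$~\cite[3.3.10]{Sch}.
\item Smashing with a $G$-flat spectrum preserves weak equivalences~\cite[3.5.10]{Sch}. So does induction from a subgroup~\cite[\S3.2]{Sch}.
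\item Hurewicz cofibrations give long exact sequences of homotopy groups. Fixed points commute with pushouts along them and with their transfinite composites~\cite[\S\S III.1, III.3]{MM}.
\item Compact smooth $G$-manifolds are finite $G$-CW complexes~\cite{Ill}. Hence restrictions and products of cofibrant equivariant spaces are cofibrant.
\end{itemize}

\section{Faithful cells: main properties}\label{sec:cells}

This section sets up the cells and states their properties. Proofs that are not given here are in Section~\ref{sec:proofs}.

Fix $H\le G$ and let $N=N_GH$. Choose $N$-representations $0=U_0\subset U_1\subset\cdots$ exhausting the complement of the $H$-fixed points in a complete $N$-universe. Suppose $H\le M\le N$ and $W\ne0$ is a $WH$-representation. Then every $M$-representation $V$ with $V^H=0$ embeds in $U_k$ for large $k$. It also embeds in $W\otimes U_k$ for large $k$, because $V\subset W\otimes(W^*\otimes V)$.

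The functor $\Phi^H$ is defined in~\cite[\S V.4]{MM} as the left Kan extension of $V\mapsto X(V)^H$ along $V\mapsto V^H$. We have
\[
\cJ(V,V')^H=\cJ(V^H,V'^H)\sma\cI(V_H,V'_H)^H_+ .
\]
So $\Phi^HX(W)$ is the colimit of the spaces $X(W\oplus V)^H$ over the representations $V$ with $V^H=0$ and their $H$-equivariant isometric embeddings. Two such embeddings $V\to U_k$ differ by an element of $O(U_k)^H$, and therefore
\begin{equation}\label{eq:Phi}
\Phi^HX(W)=\colim_k\,X(W\oplus U_k)^H/O(U_k)^H .
\end{equation}
Any exhausting sequence of $H$-representations without fixed vectors gives the same space. In particular, the underlying spectrum of $\Phi^HX$ depends only on the restriction of $X$ to $H$, as Kro observed~\cite[3.8.12]{Kro05}.

We compare $\Phi^H$ with the following variant of the models for finite groups used in~\cite[\S II.2]{NS} and~\cite{Wim}:
\[
\Psi^HX(W)=\hocolim_k\,X(W\oplus W\otimes U_k)^H .
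\]
The maps to the colimit give a natural map of $WH$-spectra $\gamma\colon\Psi^HX\to\Phi^HX$. Both functors preserve Hurewicz cofibrations, pushouts along them, and their transfinite composites. We call $X$ \emph{$H$-correct} if $\gamma$ is a weak equivalence of $WH$-spectra.

\begin{prop}\label{prop:Psi}
For $H\in\cF$, the functor $\Psi^H$ sends all $\cF$-equivalences to $\cF^H$-equivalences.
\end{prop}

\begin{proof}
Let $H\le M\le N$. As $W$ exhausts a complete $WH$-universe and $k$ grows, the representations $W\oplus W\otimes U_k$ exhaust a complete $M$-universe. Their $M$-fixed subspaces are the $W^M$. Hence $\pi_*^{\Phi(M/H)}\Psi^HX\iso\pi_*^{\Phi M}X$.
\end{proof}

\begin{defn}
Let $\alpha\colon P\to G$ be a homomorphism of compact Lie groups with finite kernel $K$. A \emph{graph subgroup} of $P$ is a subgroup that meets $K$ trivially. For a $P$-representation $V$, put
\[
C(P,V)=G_+\sma_PF_VS^0 .
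\]
We call $C(P,V)$ a \emph{cell} if $K$ acts faithfully on $V$. A \emph{cell spectrum} is a $G$-spectrum built by attaching $C\sma D^n_+$ along $C\sma\partial D^n_+$ for cells $C$.
\end{defn}

Maps $C(P,V)\to X$ correspond to points of $X(V)^P$. A cell is the semifree spectrum on the orbit $(G\times O(V))/P$, so cell spectra are $G$-flat. The restriction of a cell to $M\le G$ is a cell $M$-spectrum, as one sees by decomposing $G$ as an $(M\times P)$-CW complex. It follows that smashing with a cell spectrum preserves $\cF$-equivalences.

\begin{defn}\label{defn:faithful}
A cell $C(P,V)$ is \emph{$\cH$-faithful} if $V\neq0$ and the following holds for every $H\in\cH$. Every graph subgroup $\Gamma$ such that $\alpha(\Gamma)$ is an open subgroup of $H$ is the isotropy group in $\alpha^{-1}(H)$ of a nonzero vector of $V$.
\end{defn}

This property is preserved when $P$ is replaced by a subgroup or a summand is added to $V$. Separation is exactly the condition for there to be enough such cells.

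\begin{lem}\label{lem:sep}
For $M\le G$ the following are equivalent.
\begin{enumerate}
\item $\cH$ is separated at $M$.
\item $C(M,V)$ is $\cH$-faithful for some $M$-representation $V$.
\item There is an $M$-representation $V$ such that $W_{H\cap M}L$ acts faithfully on $V^L$ whenever $H\in\cH$ and $L$ is an open subgroup of $H$ contained in $M$.
\end{enumerate}
In particular, separation at $M$ implies separation at every subgroup of $M$.
\end{lem}

We next describe fixed points. Given $\alpha\colon P\to G$ and $H\le G$, let $\Gamma$ run through representatives of the $P$-conjugacy classes of graph subgroups whose image is conjugate to $H$. For each one, choose $g_\Gamma\in G$ with $g_\Gamma\alpha(\Gamma)g_\Gamma^{-1}=H$, and set $\alpha_\Gamma(p)=g_\Gamma\alpha(p)g_\Gamma^{-1}$. Then $\alpha_\Gamma$ maps $N_P\Gamma$ to $N$. It induces a homomorphism $W_P\Gamma\to WH$ whose kernel is isomorphic to the centralizer $C_K(\Gamma)$.

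\begin{lem}\label{lem:fix}
Let $Z$ be a $P$-spectrum such that $K$ acts freely away from the base point on each $Z(\bR^n)$. For $N$-representations $W$ there are natural $WH$-isomorphisms
\[
(G_+\sma_PZ)(W)^H\iso\bigvee_{(\Gamma)}WH_+\sma_{W_P\Gamma}Z(\alpha_\Gamma^*W)^\Gamma,
\]
and they induce an isomorphism
\[
\Phi^H(G_+\sma_PZ)\iso\bigvee_{(\Gamma)}WH_+\sma_{W_P\Gamma}\Phi^\Gamma Z .
\]
\end{lem}

\begin{lem}\label{lem:level}
Let $C(P,V)$ be a cell, $M\le G$, and $W$ a $G$-representation. Let $E$ be a $P$-space such that $E^\Gamma$ is weakly contractible for each graph subgroup $\Gamma$ with image conjugate to $M$. Then $G_+\sma_P(E_+\sma F_VS^0)\to C(P,V)$ is a weak equivalence on $M$-fixed points at level $W$.
\end{lem}

\begin{thm}\label{thm:cell}
Let $C=C(P,V)$ be a cell and $H\le G$.
\begin{enumerate}
\item $\Phi^HC\iso\bigvee_{(\Gamma)}C(W_P\Gamma,V^\Gamma)$, and $\Phi^HC\sma\Phi^HY\to\Phi^H(C\sma Y)$ is an isomorphism for every $G$-spectrum $Y$.
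\item If each $C_K(\Gamma)$ acts faithfully on $V^\Gamma$, then $C$ is $H$-correct.
\item If $C$ is $\cH$-faithful and $H\in\cH$, then $C$ is $H$-correct and each $C(W_P\Gamma,V^\Gamma)$ is an $\cH^H$-faithful cell.
\end{enumerate}
\end{thm}

The isomorphism statement in (i) and $H$-correctness both pass from cells to retracts of the spectra built from them. The cells of the standard model structure, including $\bS$, have $K=1$ and so are $H$-correct. With Proposition~\ref{prop:Psi}, this identifies $\gamma$ with the canonical map $\dL\Phi^HX\to\Phi^HX$.

\begin{thm}\label{thm:prod}
Let $C_1,\dots,C_q$ be $\cH$-faithful cells, and let $Q\le\Sigma_q$ be a subgroup that permutes only equal cells. Then $(C_1\sma\dots\sma C_q)/Q$ is a cell spectrum with $\cH$-faithful cells.
\end{thm}

Finally we consider free commutative rings. Let $X=G_+\sma_PF_VA$, with $V\ne0$ and $A$ a based $P$-space. A point of $X^{(q)}(W)$ other than the base point determines $q$ mutually orthogonal nonzero subspaces of $W$. So $\Sigma_q$ acts freely away from the base point. Applying Lemma~\ref{lem:fix} to the projection $H\times\Sigma_q\to H$ gives non-equivariant isomorphisms
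\begin{equation}\label{eq:sets}
\Phi^H\bP X\iso\bigvee_{[S]}\Phi^H(X^{(S)})/\Aut(S),\qquad
\Psi^H\bP X\iso\bigvee_{[S]}\Psi^H(X^{(S)})/\Aut(S).
\end{equation}
They are compatible with $\gamma$, and $S$ runs over the isomorphism classes of finite $H$-sets. The Weyl group permutes the summands through the conjugation action of $N$ on $H$-sets. Hence the summands with $S$ transitive form a $WH$-spectrum $\Theta X$, which is a wedge summand of $\Phi^H\bP X$.

\begin{thm}\label{thm:free}
Let $C=C(P,V)$ be a cell with $V\neq0$, and let $X=C\sma Y_+$, where $Y$ is a disk or the boundary of a disk, with trivial action. Then $\bP\Theta X\to\Phi^H\bP X$ is an isomorphism of commutative ring $WH$-spectra, and $\Theta X\iso\Theta C\sma Y_+$ naturally in $Y$.
\end{thm}

\section{Model categories and geometric fixed points (Theorem~\ref{main:model})}\label{sec:model}

In this section $\cH$ is $\cF$-separated. We construct the model structure on spectra, lift it to commutative rings, and then study $\Phi^H$.

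Let $\cU$ be a complete $G$-universe, exhausted by representations $0=\cU_0\subset\cU_1\subset\cdots$. Let $E\cF$ be the universal space for $\cF$, and put
\[
E(V)=E\cF\times\cI(V,\cU).
\]
If $C(P,V)$ is a cell, then $E(V)$ is a cofibrant $P$-space. It is universal for the family of graph subgroups with image in $\cF$.

Let $i_n$ be the inclusion $\partial D^n_+\to D^n_+$. Let $I$ be the set of maps $C\sma i_n$, where $C$ runs over the isomorphism classes of $\cH$-faithful cells. For such a cell $C=C(P,V)$ and a $G$-representation $W$, consider the composite
\[
\kappa\colon G_+\sma_P(E(V)_+\sma F_{V\oplus W}S^W)\longrightarrow G_+\sma_P(E(V)_+\sma F_VS^0)\longrightarrow C .
\]
The first map is the smash product of the weak equivalence $F_WS^W\to\bS$ with a flat spectrum. The second is an $\cF$-equivalence by Lemma~\ref{lem:level}. All three objects are $I$-cofibrant, by the remark after Definition~\ref{defn:faithful}.

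Let $J$ consist of the maps $C\sma(D^n\times0\to D^n\times[0,1])_+$, together with the pushout products with the $i_n$ of the mapping cylinder inclusions of the maps $\kappa$. These are $I$-cofibrations and $\cF$-equivalences between $I$-cofibrant objects. By adjunction, $X\to Y$ is $J$-injective if and only if, for all $C(P,V)$ and $W$ as above, $X(V)^P\to Y(V)^P$ is a Serre fibration and the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
X(V)^P&\longrightarrow&F(E(V)_+,\Omega^WX(V\oplus W))^P\\
\downarrow&&\downarrow\\
Y(V)^P&\longrightarrow&F(E(V)_+,\Omega^WY(V\oplus W))^P
\end{array}
\end{equation}
is homotopy cartesian.

\begin{prop}\label{prop:model}
The sets $I$ and $J$ generate a topological, symmetric monoidal model structure $\cM(\cF,\cH)$ whose weak equivalences are the $\cF$-equivalences.
\end{prop}

\begin{proof}
We use the recognition theorem~\cite[2.1.19]{Hov}. Relative cell complexes are Hurewicz cofibrations, so the small object argument applies and relative $J$-cell complexes are $\cF$-equivalences.

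An $I$-injective map is $J$-injective. To see that it is an $\cF$-equivalence, let $M\in\cF$. By Lemma~\ref{lem:sep} there is a $V$ such that $C(M,V\oplus W)$ is $\cH$-faithful for all $M$-representations $W$. The same then holds for all subgroups of $M$. So the map is an $M$-equivalence at a cofinal set of levels.

Conversely, let $X\to Y$ be a $J$-injective $\cF$-equivalence, and let $C(P,V)$ be $\cH$-faithful. Let $\Gamma\le P$ be a graph subgroup with image in $\cF$. Then $C(\Gamma,V)$ is $\cH$-faithful and $E(V)$ is $\Gamma$-contractible. Passing to a telescope over $W$ in~\eqref{eq:square}, we find that $X(V)^\Gamma\to Y(V)^\Gamma$ is a homotopy pullback of
\[
\hocolim_k(\Omega^{\cU_k}X(V\oplus\cU_k))^\Gamma\to\hocolim_k(\Omega^{\cU_k}Y(V\oplus\cU_k))^\Gamma .
\]
Up to weak equivalence this is a loop map. On homotopy groups it is the map $\pi_*^\Gamma(S^V\sma X)\to\pi_*^\Gamma(S^V\sma Y)$~\cite[3.1.25]{Sch}, which is an isomorphism. Hence $X(V)^\Gamma\to Y(V)^\Gamma$ is a weak equivalence for every such $\Gamma$. Now take $W=0$ in~\eqref{eq:square} for the group $P$. The right vertical map is a weak equivalence, so $X(V)^P\to Y(V)^P$ is an acyclic Serre fibration. Thus $X\to Y$ is $I$-injective.

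By Theorem~\ref{thm:prod}, the pushout product of two cofibrations is a cofibration. Its cofiber is the smash product of the two cofibers, which is $\cF$-acyclic if either of them is, by flatness. Flatness also gives the unit axiom. The same argument applies to pushout products with cofibrations of spaces.
\end{proof}

\begin{lem}\label{lem:Q}
There is a lax symmetric monoidal functor $\cQ$ with values in fibrant objects, and a monoidal natural $\cF$-equivalence $\eta\colon X\to\cQ X$.
\end{lem}

\begin{proof}
Let $Q_kX(V)=\Omega^{V\otimes\cU_k}X(V\oplus V\otimes\cU_k)$. These functors are lax symmetric monoidal, the maps $Q_k\to Q_{k+1}$ are monoidal, and $Q_0$ is the identity. Form $Q=\hocolim_kQ_k$ by the bar construction on the poset of natural numbers. The operation $\max$ makes this poset a strictly commutative monoid with unit $0$. It therefore makes $Q$ lax symmetric monoidal and $X\to QX$ monoidal. Put
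\[
\cQ X(V)=F(E(V)_+,QX(V)).
\]
The structure maps use restriction of isometries, and the monoidal structure uses the maps $E(V\oplus V')\to E(V)\times E(V')$. The map $\eta$ is the composite of $X\to QX$ with the inclusion of the constant maps.

On homotopy groups, $X\to Q_kX$ is the isomorphism induced by the inclusion of complete universes $\cU\subset\cU\oplus\cU\otimes\cU_k$. The map $QX\to\cQ X$ is a level $\cF$-equivalence, because $E(V)$ is $M$-contractible for every $G$-representation $V$ and every $M\in\cF$. So $\eta$ is an $\cF$-equivalence.

Let $C(P,V)$ be a cell with $V\ne0$, and let $\Gamma$ be a graph subgroup. Then
\[
V\otimes\cU\subset W\oplus(V\oplus W)\otimes\cU
\]
is an inclusion of complete $\Gamma$-universes. So $QX(V)\to\Omega^WQX(V\oplus W)$ is a weak equivalence on $\Gamma$-fixed points. The top map of~\eqref{eq:square} for $\cQ X$ is obtained by applying $F(E(V)_+,-)^P$ to this map and then pulling back along a $P$-map $E(V)\times E(V\oplus W)\to E(V)$. That $P$-map is a homotopy equivalence, since both spaces are universal for the same family. Hence $\cQ X$ is fibrant.
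\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:model}]
(i) Let $i\colon A\to B$ be a map $C\sma i_n$ in $I$, and let $\bP A\to R$ be a map of commutative rings. We use the usual filtration by word length (see~\cite[Appendix~B]{Wh}). It exhibits $R\to R\sma_{\bP A}\bP B$ as a sequential composite of pushouts of the $R$-module maps $R\sma\iota_q$ for $q\ge1$, where
\[
\iota_q\colon C^{(q)}\sma_{\Sigma_q}\partial(D^n)^q_+\longrightarrow C^{(q)}\sma_{\Sigma_q}(D^n)^q_+ .
\]
Decomposing $(D^n)^q$ as a $\Sigma_q$-CW complex relative to its boundary and applying Theorem~\ref{thm:prod} shows that $\iota_q$ is a cofibration. So relative $\bP I$-cell complexes are Hurewicz cofibrations of spectra, and the small object argument applies to $\bP I$ and $\bP J$. If $\bS\to R$ is a cofibration, then so is $R\sma\iota_q$. This gives the statement about units by induction.

To transfer the model structure, we must show that a ring map $f\colon R\to R'$ with the left lifting property for fibrations is an $\cF$-equivalence. We use Quillen's path object argument. Since $\cQ R$ is a fibrant commutative ring, there is an $r\colon R'\to\cQ R$ with $rf=\eta$. The maps $\cQ(f)r$ and $\eta$ from $R'$ to $\cQ R'$ agree on $R$. Lifting against the fibration $F([0,1]_+,\cQ R')\to\cQ R'\times\cQ R'$ shows that they are homotopic. Thus $rf$ and $\cQ(f)r$ are $\cF$-equivalences, and so is $f$ by the two-out-of-six property. The model structure is topological because cotensors are created in spectra.

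(ii) This follows from Theorem~\ref{thm:cell} and the remarks after it.

(iii) Let $M/H\in\cF^H$, and choose $V$ with $C(M,V)$ $\cH$-faithful. Theorem~\ref{thm:cell}(iii) with $\Gamma=H$ shows that $C(M/H,V^H)$ is $\cH^H$-faithful. So $\cH^H$ is $\cF^H$-separated by Lemma~\ref{lem:sep}. The same theorem shows that $\Phi^H$ sends the maps in $I$ to cofibrations. It preserves pushouts along Hurewicz cofibrations and their transfinite composites, so it preserves all cofibrations of spectra.

For rings, let $i=C\sma i_n\colon A\to B$ as before. Theorem~\ref{thm:free} identifies $\Phi^H\bP(i)$ with $\bP(\Theta C\sma i_n)$. This is a cofibration of commutative rings, since $\Theta C$ is a retract of the cofibrant spectrum $\bigvee_{q\ge1}\Phi^H(C^{(q)}/\Sigma_q)$. Next consider the natural map
\[
\Phi^HR\sma_{\Phi^H\bP A}\Phi^HD\longrightarrow\Phi^H(R\sma_{\bP A}D)
\]
for $\bP A$-modules $D$. By Theorem~\ref{thm:cell}(i), it is an isomorphism when $D=\bP A\sma X$ with $X$ a cell spectrum. By the filtration above, it is then an isomorphism for $D=\bP B$. So $\Phi^H$ preserves pushouts along the maps in $\bP I$. It preserves transfinite composites of cofibrations, because these are formed in spectra along Hurewicz cofibrations. Composing pushouts and taking retracts, we see that it preserves all cofibrations of rings and all pushouts along them.

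In both categories, the generating acyclic cofibrations are maps between cofibrant objects. By (i), (ii), and Proposition~\ref{prop:Psi}, $\Phi^H$ sends them to acyclic cofibrations. By the preservation of colimits just proved, it preserves all acyclic cofibrations.
\end{proof}

\section{The obstruction (Theorem~\ref{main:sharp})}\label{sec:obstruction}

This section proves Theorem~\ref{main:sharp} and its corollary. The main step is a calculation with free commutative rings. For $M\le G$ and a nonzero $G$-representation $V$, let
\[
X_V=G/M_+\sma F_VS^V .
\]

\begin{prop}\label{prop:obstruct}
Let $L$ be an open subgroup of $H$ contained in $M$. Suppose that $\gamma\colon\Psi^H\bP X_V\to\Phi^H\bP X_V$ is injective on non-equivariant mod $p$ homology for every prime $p$. Then $W_{H\cap M}L$ acts faithfully on $V^L$.
\end{prop}

\begin{proof}
Consider the summand of~\eqref{eq:sets} for $S=H/L$, and write $\Lambda=\Aut(S)=W_HL$. We have
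\[
X_V^{(S)}=(G/M)^S_+\sma F_{V'}S^{V'},\qquad V'=V\otimes\bR[S].
\]
The $H$-fixed points of $(G/M)^S$ and $V'$ are $\Lambda$-equivariantly $(G/M)^L$ and $V^L$. For $n\geq1$ put
\[
B_n=(G/M)^L\times\cI(V^L,\bR^n),\qquad E_n=\hocolim_k\cI(V'_H,\bR^n\otimes U_k)^H .
\]
The space $E_n$ is contractible. The group $\Lambda$ acts freely on $B_n\times E_n$, because it acts faithfully on $V'$.

Now use the homeomorphism $\cJ(V^L,\bR^n)\sma S^{V^L}\iso S^n\sma\cI(V^L,\bR^n)_+$. At level $\bR^n$, the restriction of $\gamma$ to our summand is the $n$-fold suspension of the projection
\[
\bigl((B_n\times E_n)/\Lambda\bigr)_+\longrightarrow(B_n/\Lambda)_+ .
\]
On the homology of spectra, it induces the colimit over $n$ of the maps induced by these projections.

Suppose that $W_{H\cap M}L$ does not act faithfully on $V^L$. Choose a subgroup $C_p$ of prime order in the kernel of the action, and take $n\geq\dim V$. Then $C_p$ fixes every point $b=(eM,\phi)$ of $B_n$, so it acts freely on $E_n$. The map
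\[
BC_p\simeq(\{b\}\times E_n)/C_p\longrightarrow(B_n\times E_n)/\Lambda
\]
becomes constant in $B_n/\Lambda$. On the other hand, its composite with the classifying map to $B\Lambda$ is induced by the inclusion $C_p\le\Lambda$.

That inclusion is nonzero on reduced mod $p$ homology, by a theorem of Swan~\cite{Swan}. Indeed, the total Chern class of the regular representation of $\Lambda$ restricts to $(1-x^{p-1})^{|\Lambda|/p}\ne1$, where $x$ generates $H^2(BC_p;\mathbb F_p)$. The classifying maps are compatible as $n$ varies. So we obtain a class that is nonzero in the colimit and is killed by $\gamma$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp}]
Condition (i) implies (ii) by Theorem~\ref{main:model}, and (ii) implies (iii) by Proposition~\ref{prop:Psi}. For the remaining implications, note that a finite union of conjugacy classes is always separated at $G$: take the $M_i$ to be the open subgroups of a set of representatives. So the model structures $\cM(\cF,\varnothing)$ and $\cM(\cF,(H))$ exist, where $(H)$ is the conjugacy class of any $H\in\cH$.

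Assume (iii), and let $R$ be cofibrant in the given model structure. Fix $H\in\cH$. Taking cofibrant approximations alternately in the two model structures, we obtain $\cF$-equivalences of rings
\[
A'\to R'\to A\to R ,
\]
where $A$ and $A'$ are cofibrant for $\cM(\cF,(H))$ and $R'$ is cofibrant in the given structure. The functor $\Phi^H$ sends $A'\to A$ and $R'\to R$ to non-equivariant weak equivalences. By the two-out-of-six property, it does the same to $A\to R$. Since $A$ is $H$-correct, Proposition~\ref{prop:Psi} shows that $\gamma$ is a non-equivariant weak equivalence for $R$. This proves (iv).

Assume (iv), and let $M\in\cF$. We work in $\cM(\cF,\varnothing)$. Let $R$ be the ring that (iv) provides for $\bP X_\bR$, where $\bR$ is the trivial representation. Since $\bP X_\bR$ is cofibrant and $\cQ R$ is fibrant, there is an $\cF$-equivalence of rings $f\colon\bP X_\bR\to\cQ R$. Its restriction to $X_\bR$ is an element of $\pi_0^M\cQ R\iso\pi_0^MR$.

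For a large enough $G$-representation $V\supset\bR$, this element is represented by a map $X_V\to R$. Enlarging $V$, we may assume that the composite $X_V\to R\to\cQ R$ is homotopic to $X_V\to X_\bR\to\cQ R$. The map $X_V\to X_\bR$ is a weak equivalence of cofibrant spectra, so $\bP X_V\to\bP X_\bR$ is an $\cF$-equivalence. It follows that the ring map $\bP X_V\to R$ is an $\cF$-equivalence.

The representation $V$ does not depend on $H$. For each $H\in\cH$, the composite
\[
\Psi^H\bP X_V\xrightarrow{\ \gamma\ }\Phi^H\bP X_V\longrightarrow\Phi^HR
\]
also factors as $\Psi^H\bP X_V\to\Psi^HR\to\Phi^HR$, so it is a non-equivariant weak equivalence. Hence $\gamma$ is injective on homology. Proposition~\ref{prop:obstruct} now gives condition (iii) of Lemma~\ref{lem:sep}, so $\cH$ is separated at $M$.
\end{proof}

\begin{proof}[Proof of the corollary]
Every set is separated at a finite group $M$, since we may list all subgroups of $M$.

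Suppose that a set $\cH$ is separated at a circle subgroup $M$, and let $b$ bound the orders of the finite groups among the $M_i$. If $C_n\le M$ lies in $\cH$, then every proper subgroup of $C_n$ has order at most $b$. So $n$ is prime or $n\le b^2$. A compact Lie group of positive dimension contains a circle. This proves the first assertion, part (i), and the necessity in (ii).

The rest follows by taking the $M_i$ to be $G$, the trivial group, and the open subgroups of representatives of the finitely many further conjugacy classes.
\end{proof}

\section{The multiplicative tom Dieck splitting (Theorem~\ref{main:tds})}\label{sec:tds}

In this section $H$ is a fixed subgroup and $\cH$ is the set of conjugates of its open subgroups, which is separated at $G$. We use $\cM(\All,\cH)$ for $G$. For the groups $\Lambda_L$ and $WH$ we use $\cM(\All,\varnothing)$, whose cofibrations are preserved by restriction to subgroups. We pass freely to $\infty$-categorical localizations, and refer to~\cite[Chapter~7]{Cis} and~\cite[Appendix~A]{NS} for their colimits, adjunctions, and monoidal structures.

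We first describe the functors in the theorem. The $G$-spectra that are cofibrant, or cofibrant under $\bS$, form a symmetric monoidal category $\cC$ of flat spectra. Its localization is the symmetric monoidal $\infty$-category $\Sp^G$ of genuine $G$-spectra. Cofibrant commutative rings are commutative monoids in $\cC$, and this defines the forgetful functor $u\colon\Com^G\to\CAlg^G$.

For cofibrant $X$, the ring $\bP X$ corepresents maps from the free $E_\infty$ algebra $\Sym X$ to $u(-)$. Free algebras generate $\CAlg^G$ under colimits, and $\Com^G$ is cocomplete. So the left adjoint $j_*$ exists, and $j_*\Sym X\simeq\bP X$.

By Theorem~\ref{main:model}, $\Phi^L$ is strong symmetric monoidal and homotopical on $\cC$, and it induces a colimit preserving functor $\Sp^G\to\Sp^{\Lambda_L}$. It therefore induces a functor $\CAlg^G\to\CAlg^{\Lambda_L}$ that preserves colimits and free algebras and is compatible with $u$. Applying it to the unit $R\to uj_*R$ gives a natural map
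\begin{equation}\label{eq:mate}
j_*\Phi^LR\longrightarrow\Phi^Lj_*R .
\end{equation}
Theorem~\ref{main:model}(iii) also shows that $\Phi^H\colon\Com^G\to\Com^{WH}$ preserves pushouts and arbitrary coproducts, and hence all colimits.

The functor $B\mapsto WH\otimes_{\Lambda_L}(B\otimes E_L)$ on commutative rings is left Quillen. To see this, note that its right adjoint lifts the right adjoint of the functor $X\mapsto WH_+\sma_{\Lambda_L}(E_{L+}\sma X)$ on spectra. The latter is built, over the cells of $E_L$, from restriction to a subgroup of $\Lambda_L$ that embeds in $WH$, followed by induction. So it preserves cofibrations and weak equivalences.

We next construct the norm map. Let $A$ be a commutative ring $G$-spectrum and let $q=[H:L]$. If $V$ is an $L$-representation with $V^L=0$ and $x\in A(W\oplus V)^L$, then
\[
\prod_{hL\in H/L}hx\ \in\ A\bigl(\Ind_L^H(W\oplus V)\bigr)^H .
\]
Identify the $H$-fixed subspace of $\Ind_L^H(W\oplus V)$ isometrically with $W$, by $w\mapsto q^{-1/2}(w,\dots,w)$. The product then defines a point $\nu(x)\in\Phi^HA(W)$. This construction is natural for equivariant embeddings in $V$, so it gives maps
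\[
\nu\colon\Phi^LA(W)\to\Phi^HA(W).
\]
They are multiplicative and equivariant for $N_GH\cap N_GL$. On suspension coordinates they satisfy $\nu(w\sma x)=\sqrt q\,w\sma\nu(x)$.

To account for this factor, let $s_qX$ be the spectrum $X$ with its structure maps precomposed with multiplication by $q^{-1/2}$ on the sphere coordinate. The functor $s_q$ is a symmetric monoidal automorphism that preserves each cell up to isomorphism. It is connected to the identity by monoidal natural level equivalences $X\leftarrow X'\to s_qX$. Here $X'(W)$ is the space of paths $f\colon[q^{-1/2},1]\to X(W)$, with structure maps $(w\sma f)(t)=tw\sma f(t)$, and the two maps evaluate at the endpoints.

Thus $\nu$ is a map of commutative ring $\Lambda_L$-spectra $s_q\Phi^LA\to\Phi^HA$. By adjunction and the projection $E_L\to*$, it gives a natural transformation of derived functors
\begin{equation}\label{eq:norm}
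WH\otimes_{\Lambda_L}(\Phi^LA\otimes E_L)\longrightarrow\Phi^HA .
\end{equation}
The map of Theorem~\ref{main:tds} is the coproduct over $L$ of the maps obtained from~\eqref{eq:mate} and~\eqref{eq:norm} with $A=j_*R$.

\begin{proof}[Proof of Theorem~\ref{main:tds}]
Both sides preserve colimits in $R$. Choose $V_0$ such that $C(G,V_0)$ is $\cH$-faithful. The spectra
\[
X=G/M_+\sma F_VS^0,\qquad M\le G,\quad V=V_0\oplus\bR^n,
\]
generate $\Sp^G$ under colimits. So it suffices to treat $R=\Sym X$ for such an $X$, in which case $j_*R=\bP X$. Put
\[
Y_L=s_q\Phi^LX\iso(G/M)^L_+\sma F_{V^L}S^0 .
\]
The map in question is then the composite
\[
\bP\Bigl(\bigvee_{(L)}WH_+\sma_{\Lambda_L}(E_{L+}\sma Y_L)\Bigr)\longrightarrow
\bP\Bigl(\bigvee_{(L)}WH_+\sma_{\Lambda_L}Y_L\Bigr)\longrightarrow\Phi^H\bP X ,
\]
where the second map is given on generators by $\nu$.

The group $W_HL$ acts faithfully on $V^L\neq0$. Decomposing $(G/M)^L$ as a $\Lambda_L$-CW complex, we see that $WH_+\sma_{\Lambda_L}Y_L$ is cofibrant. Lemma~\ref{lem:level} shows that $WH_+\sma_{\Lambda_L}(E_{L+}\sma Y_L)$ maps to it by a weak equivalence. So the first map is a weak equivalence.

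For the second map, $\nu$ factors through
\[
\Phi^H(X^{(H/L)})\iso\bigl((G/M)^{H/L}\bigr)^H_+\sma F_{(\Ind_L^HV)^H}S^0\iso(G/M)^L_+\sma F_{V^L}S^0 .
\]
The map from $Y_L$ to this free spectrum is the identity on generators, so it is an isomorphism. Non-equivariantly, $WH_+\sma_{\Lambda_L}Y_L$ is a wedge of copies of $Y_L/W_HL$, one for each $H$-conjugacy class in the $N_GH$-conjugacy class of $L$. Hence $\nu$ identifies $\bigvee_{(L)}WH_+\sma_{\Lambda_L}Y_L$ with $\Theta X$. The second map is therefore an isomorphism by Theorem~\ref{thm:free}. This proves the first formula.

For the second formula, $\epsilon^*$ is the composite of inflation of $E_\infty$ algebras with $j_*$, since both are left adjoint to categorical fixed points. The functor $\Phi^L$ takes the inflation of $R$ to the inflation of $R$. Finally,
\[
WH\otimes_{\Lambda_L}(\epsilon^*R\otimes E_L)\iso\epsilon^*R\otimes(WH\times_{\Lambda_L}E_L),
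\]
because the two sides corepresent the same functor.
\end{proof}

\section{Faithful cells: proofs}\label{sec:proofs}

This section proves the statements of Section~\ref{sec:cells}. It does not use Sections~\ref{sec:model}--\ref{sec:tds}.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Every subgroup of $M$ is the isotropy group of a vector in some representation~\cite[0.5.2]{Bre}. Taking the sum of such representations for the $M_i$, together with a trivial line, shows that (i) implies (ii). A representation has finitely many orbit types~\cite[\S IV.1]{Bre}, so (ii) implies (i). Clearly (ii) implies (iii), and (ii) passes to subgroups of $M$.

Assume (iii). By Jordan's theorem, there is a $d$ such that every finite subgroup of $M$ has an abelian normal subgroup of index at most $d$. We show that $\bigoplus_{j=0}^dV^{\otimes j}$ satisfies (ii).

Let $L\le M$ be open in $H\in\cH$, and put $H'=H\cap M$, with identity component $H'_0$. The group $H'$ has a finite subgroup meeting every component. (The normalizer of a maximal torus $T$ meets every component. It is an extension of a finite group, of order $n$ say, by $T$, and this extension is induced from one by the $n$-torsion of $T$.) So $H'$ has an open normal subgroup $A$ of index at most $d$ with $A/H'_0$ abelian.

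Let $L_1=L\cap A$, and let $\widehat L$ be the group of elements of $H'$ that fix $V^{L_1}$ pointwise. Since $A$ normalizes $L_1$, condition (iii) gives $\widehat L\cap A=L_1$. Since $A$ is normal in $H'$, it follows that $L_1$ is normal in $\widehat L$. Applying (iii) again gives $\widehat L=L_1$. As $L_1$ has finite index in $H'$, a generic vector $v\in V^{L_1}$ has isotropy group $L_1$ in $H'$. The orbit $Lv$ then has at most $d$ elements, and its setwise stabilizer in $H'$ is $L$.

A subset of $V$ with at most $d$ elements is determined by the sum of the tensors $(1,u,\dots,u^{\otimes d})$ over its elements $u$. To see this, apply a linear functional that is injective on the union of two such subsets, and use Newton's identities. So the sum associated with $Lv$ is a nonzero vector whose isotropy group in $H'$ is $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
There are finitely many classes $(\Gamma)$. Indeed, $(G/\alpha(P))^H$ has finitely many $N$-orbits~\cite[II.5.7]{Bre}, and a finite covering of a compact Lie group has finitely many continuous sections.

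Let $\rho\colon N\to O(W)$ be the action, so that $n[g,z]=[ng,\rho(n)z]$ in $G_+\sma_PZ(W)$. For $g\in G$ and $z\in Z(W)$ other than the base point, consider the subgroup
\[
\Gamma(g,z)=\{p\in P\mid h:=g\alpha(p)g^{-1}\in H\text{ and }p\rho(h)z=z\}.
\]
It is a graph subgroup, by the freeness hypothesis. The point $[g,z]$ is $H$-fixed if and only if $g\alpha(\Gamma(g,z))g^{-1}=H$. Changing the representative $(g,z)$ by $p\in P$ conjugates $\Gamma(g,z)$ by $p$.

So each $H$-fixed point determines a unique class $(\Gamma)$. It has representatives with $\Gamma(g,z)=\Gamma$, and these form a single $N_P\Gamma$-orbit. The pairs with $\Gamma(g,z)=\Gamma$ are exactly the pairs $(ng_\Gamma,\rho(n)z')$, with $n\in N$ and $z'\in Z(\alpha_\Gamma^*W)^\Gamma$ other than the base point. Hence $[n,z']\mapsto n[g_\Gamma,z']$ is a continuous equivariant bijection
\[
\bigvee_{(\Gamma)}N_+\sma_{N_P\Gamma}Z(\alpha_\Gamma^*W)^\Gamma\longrightarrow(G_+\sma_PZ)(W)^H .
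\]
It is a closed map, because the wedge is finite and orbit maps of compact groups are closed. Dividing by $\Gamma$ first identifies the source with the wedge in the statement.

Apply this to $W\oplus U_k$. The group $N$ normalizes $O(U_k)^H$, so the orbits of $O(U_k)^H$ on the target correspond to the orbits of $O(\alpha_\Gamma^*U_k)^\Gamma$ on the spaces $Z(\alpha_\Gamma^*(W\oplus U_k))^\Gamma$. The second formula now follows from~\eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
By Lemma~\ref{lem:fix}, the map on $M$-fixed points is a wedge of maps
\[
(B_\Gamma\sma E^\Gamma_+)/W_P\Gamma\longrightarrow B_\Gamma/W_P\Gamma,\qquad B_\Gamma=WM_+\sma\cJ(V,\alpha_\Gamma^*W)^\Gamma .
\]
The space $B_\Gamma$ is the Thom space of an equivariant vector bundle over the closed manifold $WM\times\cI(V,\alpha_\Gamma^*W)^\Gamma$. The group $W_P\Gamma$ acts freely on this manifold: an element that fixes a point of $WM$ lies in $C_K(\Gamma)$, which acts faithfully on $V$ and trivially on $W$. So $B_\Gamma$ is a free based $W_P\Gamma$-CW complex. The claim follows by induction over its cells.
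\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
(i) We have $C\sma Y=G_+\sma_P(F_VS^0\sma\alpha^*Y)$. A point of $(F_VS^0\sma Y)(W)$ other than the base point consists of an embedding $\phi\colon V\to W$ and a point of $Y(\phi(V)^\perp)$. So $K$ acts freely away from the base point, and Lemma~\ref{lem:fix} applies. It remains to show that the natural map
\[
F_{V^\Gamma}S^0\sma\Phi^\Gamma Y\to\Phi^\Gamma(F_VS^0\sma Y)
\]
is an isomorphism, where we suppress $\alpha^*$.

Let $W$ have trivial action. We may assume that $W=V^\Gamma\oplus W'$, since otherwise both sides are a point at level $W$. For large $k$, write $U_k=V_\Gamma\oplus U_k'$. The group $O(W)\times O(U_k)^\Gamma$ acts transitively on the equivariant embeddings of $V$ in $W\oplus U_k$. Therefore
\[
(F_VS^0\sma Y)(W\oplus U_k)^\Gamma\iso\bigl(O(W)\times O(U_k)^\Gamma\bigr)_+\sma_{O(W')\times O(U'_k)^\Gamma}Y(W'\oplus U_k')^\Gamma .
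\]
Dividing by $O(U_k)^\Gamma$ and passing to the colimit gives $O(W)_+\sma_{O(W')}\Phi^\Gamma Y(W')$. This is the value of $F_{V^\Gamma}S^0\sma\Phi^\Gamma Y$ at $W$.

(ii) Let $W\ne0$ be a $WH$-representation. By Lemma~\ref{lem:fix}, the map $\gamma$ at level $W$ is the wedge of the projections
\[
WH_+\sma_{W_P\Gamma}\bigl(E_+\sma\cJ(V^\Gamma,W)\bigr)\longrightarrow WH_+\sma_{W_P\Gamma}\cJ(V^\Gamma,W),
\]
where $E=\hocolim_k\cI(V_\Gamma,W\otimes U_k)^\Gamma$. By hypothesis, $C(W_P\Gamma,V^\Gamma)$ is a cell for the group $WH$.

If $\Gamma'/\Gamma$ is a graph subgroup of $W_P\Gamma$, then $\Gamma'$ is a graph subgroup of $P$. So $V_\Gamma$ is a representation of $\alpha_\Gamma(\Gamma')\le N$ with no nonzero $H$-fixed vectors. Arbitrarily large multiples of it embed in the $W\otimes U_k$, and hence $E^{\Gamma'/\Gamma}$ is contractible. Lemma~\ref{lem:level} now shows that $\gamma$ is a $WH$-equivalence at level $W$.

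(iii) Since $\alpha(\Gamma)\in\cH$, the group $\Gamma$ is the isotropy group in $\Gamma K$ of a nonzero vector. So $V^\Gamma\ne0$, the group $C_K(\Gamma)$ acts faithfully on $V^\Gamma$, and (ii) applies.

Let $M/H\in\cH^H$, and let $\Gamma'/\Gamma$ be a graph subgroup of $W_P\Gamma$ whose image is open in $M/H$. Then $\Gamma'$ is a graph subgroup of $P$ whose image is open in $g_\Gamma^{-1}Mg_\Gamma\in\cH$. So it is the isotropy group in $\alpha^{-1}(g_\Gamma^{-1}Mg_\Gamma)$ of a nonzero vector. This vector lies in $V^\Gamma$, and its isotropy group in the preimage of $M/H$ in $W_P\Gamma$ is $\Gamma'/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Write $C_i=C(P_i,V_i)$, with homomorphisms $\alpha_i\colon P_i\to G$. The group $\Pi=(P_1\times\dots\times P_q)\rtimes Q$ acts on $V=V_1\oplus\dots\oplus V_q$, and
\[
(C_1\sma\dots\sma C_q)/Q\iso G^q_+\sma_\Pi F_VS^0 .
\]
Decompose $G^q$ as a $(G\times\Pi)$-CW complex. This builds our spectrum from the objects $C(P,V)$, where $P\le G\times\Pi$ is the isotropy group of a point $(g_1,\dots,g_q)$ and $\alpha\colon P\to G$ is the projection.

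The group $P$ acts on the set of indices. The stabilizer $P(i)$ of $i$ acts on $V_i$ through a homomorphism $\pi_i\colon P(i)\to P_i$, and
\[
\alpha(p)=g_i\,\alpha_i(\pi_ip)\,g_i^{-1}\qquad\text{for }p\in P(i).
\]
An element of $K=\ker\alpha$ that fixes every index has its components in the finite groups $\ker\alpha_i$, so $K$ is finite. An element of $K$ that acts trivially on $V$ fixes every index, since $V_i\ne0$. It is then trivial, because each $C_i$ is a cell. So $C(P,V)$ is a cell.

Let $H\in\cH$, and let $\Gamma\le P$ be a graph subgroup with image open in $H$. For each $i$, the group $\pi_i(\Gamma\cap P(i))$ is a graph subgroup of $P_i$ whose image is open in $g_i^{-1}Hg_i$. Choose one index $i$ in each $\Gamma$-orbit. For each of these, choose a nonzero $v_i\in V_i$ whose isotropy group in $\alpha_i^{-1}(g_i^{-1}Hg_i)$ is this graph subgroup, and rescale so that the chosen vectors have distinct lengths. They extend uniquely to a $\Gamma$-fixed vector $v=(v_1,\dots,v_q)$. The following statement holds for the chosen indices by construction, and then for every index $j$ by conjugating with elements of $\Gamma$.
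\begin{itemize}
\item[($*$)] If $p\in\alpha^{-1}(H)$ fixes the index $j$ and the vector $v_j$, then there is a $\delta\in\Gamma$ such that $\delta^{-1}p$ lies in $K$ and acts as the identity on $V_j$.
\end{itemize}

Now let $p\in\alpha^{-1}(H)$ fix $v$. By the choice of lengths, $p$ preserves each $\Gamma$-orbit of indices. Given $j$, we may multiply $p$ by an element of $\Gamma$ so that it fixes $j$, and then apply ($*$). This gives $\delta_j\in\Gamma$ such that $\delta_j^{-1}p$ lies in $K$ and acts as the identity on $V_j$. Since $\alpha(\delta_j)=\alpha(p)$ and $\alpha$ is injective on $\Gamma$, the element $\delta=\delta_j$ is independent of $j$. Thus $\delta^{-1}p\in K$ acts trivially on $V$, and $p=\delta$. So $\Gamma$ is the isotropy group of $v$ in $\alpha^{-1}(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The map $\bP\Theta X\to\Phi^H\bP X$ is equivariant, so it suffices to show that it is an isomorphism non-equivariantly. The spectrum $C^{(q)}$ is the cell $C(\Sigma_q\wr P,V^q)$ for the group $\Sigma_q\wr G$. For an $H$-set $S$ with $q$ elements, $C^{(S)}$ is its restriction along an embedding $H\to\Sigma_q\wr G$. So $X^{(S)}=C^{(S)}\sma Y^S_+$ is a cell $H$-spectrum.

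Write $S=\coprod_in_iS_i$, where the $S_i$ are transitive and pairwise non-isomorphic. Then $\Aut(S)=\prod_i\Sigma_{n_i}\wr\Aut(S_i)$. By Theorem~\ref{thm:cell}(i), multiplication gives an isomorphism
\[
\bigwedge_i\bigl(\Phi^H(X^{(S_i)})/\Aut(S_i)\bigr)^{(n_i)}/\Sigma_{n_i}\ \iso\ \Phi^H(X^{(S)})/\Aut(S).
\]
Taking the wedge over $S$ and using~\eqref{eq:sets} gives the first statement.

For transitive $S$, the diagonal identifies $Y$ with $(Y^S)^H$. So the natural equivariant map $\Theta C\sma Y_+\to\Theta X$ induced by the diagonals is an isomorphism.
\end{proof}

\end{document}
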